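\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{que}[theo]{Question}

\title{Two Integer Sums Make $k$-Clique Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\omega(G)$ for the clique number of a graph $G$. For any fixed $c\ge 1$, we give a deterministic reduction that turns a graph $G$ and an integer $k$ into a graph $G'$ and an integer $k'$ in $2^{O(k\log k)}\cdot|G|^{O(1)}$ time, so that (1) $k'\le 2^{O(k\log k)}$, (2) $\omega(G)\ge k$ implies $\omega(G')=k'$, and (3) $\omega(G)<k$ implies $\omega(G')<k'/c$. This reproves Lin's theorem that approximating $k$-Clique within any constant factor is $W[1]$-hard. The reduction follows the outline of Chen, Feng, Laekhanukit and Liu, but has no Sidon sets and no finite fields. Its analysis needs only a count of the lines in a grid and the linear independence of the vectors $(1,i)$ and $(1,j)$ for $i\ne j$.
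\end{abstract}

\section{Introduction}

The $k$-Clique problem asks whether a graph $G$ has $k$ pairwise adjacent vertices. With $k$ as the parameter it is $W[1]$-complete~\cite{DF95}, so it has an FPT-algorithm only if $FPT=W[1]$. To extend this hardness to approximation, one has to answer the following question.

\begin{que}\label{que:gap}
Fix $c\ge 1$. Can an instance $(G,k)$ be transformed in FPT-time into an instance $(G',k')$, with $k'$ bounded by a computable function of $k$, so that
\begin{itemize}
\item $\omega(G)\ge k$ implies $\omega(G')\ge k'$, and
\item $\omega(G)<k$ implies $\omega(G')<k'/c$?
\end{itemize}
\end{que}

Lin~\cite{Lin21} showed that the answer is yes, with $k'\le 2^{\Theta(k^5)}$. We give a short, self-contained proof of his theorem, with a smaller bound on $k'$.

\begin{theo}\label{thm:main}
For every constant $c\ge 1$, Question~\ref{que:gap} is answered by a deterministic reduction with $k'\le 2^{O(k\log k)}$ and running time $2^{O(k\log k)}\cdot|G|^{O(1)}$. Hence, unless $k$-Clique has an FPT-algorithm, no FPT-algorithm distinguishes $\omega(G)\ge k$ from $\omega(G)<k/c$, and $k$-Clique has no $c$-FPT-approximation algorithm.
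\end{theo}

The simplest earlier proof that we know is due to Chen, Feng, Laekhanukit and Liu~\cite{CFLL25}. It first renames the vertices of $G$ by the elements of a linear Sidon set over a finite field. Our contribution is to remove this step. The vertices keep the names $1,\ldots,n$, and $G'$ is defined directly by one equation over the integers.

\subsection{Overview of the reduction}

We begin with a toy version. Suppose that $v_1,\ldots,v_k\in\{1,\ldots,n\}$ form a clique of $G$. For each vector of weights $r\in\{1,\ldots,q\}^k$, write down the record
\[
(r,y),\qquad y=r_1v_1+\cdots+r_kv_k .
\]
We want these $q^k$ records to form a clique of $G'$. Since $y\le kqn$, we can afford a vertex of $G'$ for every conceivable record. The edges of $G'$ should then check the records in pairs. For example, if $r$ and $s$ differ only in position $i$, the records $(r,y)$ and $(s,z)$ reveal $v_i=(y-z)/(r_i-s_i)$.

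Two obstacles remain.
\begin{itemize}
\item[(P1)] The records in a clique of $G'$ need not all come from one tuple $(v_1,\ldots,v_k)$.
\item[(P2)] If $r$ and $s$ differ in two positions $i$ and $j$, we want to check that $v_i$ and $v_j$ are adjacent. But $y-z=(r_i-s_i)v_i+(r_j-s_j)v_j$ is one equation in two unknowns.
\end{itemize}

We handle (P1) as in~\cite{CFLL25}. A large clique contains a record together with $k$ others, the $i$-th of which differs from it in weight $i$ and in no other weight. The tuple is read from these $k+1$ records alone.

For (P2), the solution in~\cite{CFLL25} is to choose the $n$ vertex names so that one equation determines both unknowns. However, the positions $i$ and $j$ are visible from $r$ and $s$, so it is enough to keep the $k$ \emph{positions} apart. We do this by adding a second sum to the record:
\[
1\cdot r_1v_1+2\cdot r_2v_2+\cdots+k\cdot r_kv_k .
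\]
Now there are two equations. Their determinant is $(r_i-s_i)(r_j-s_j)(j-i)\ne0$, whatever the vertices are called.

\subsection{Related work}

Approximating the clique number within $n^{1-\epsilon}$ is NP-hard~\cite{Has99,Zuc07}, but the hard instances have large cliques and do not rule out FPT-approximation. Under Gap-ETH, an assumption that already contains a gap, no ratio $o(k)$ is achievable in FPT-time~\cite{CCK17}.

Lin~\cite{Lin21} was the first to create a gap from $FPT\ne W[1]$. The idea of indexing linear combinations of a solution by their coefficients comes from his paper. His proof passes through $k$-Vector-Sum and uses linearity testing, random matrices, a modified FGLSS reduction, derandomization and graph products. Karthik and Khot~\cite{KK22} raised the ratio to $k^{o(1)}$, under randomized reductions, by list decoding Hadamard codes. Lin, Ren, Sun and Wang~\cite{LRSW23} gave a general reduction based on a Sidon-type hash function and locally testable and decodable codes.

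The closest work is~\cite{CFLL25}, which showed that linearity testing can be avoided. It starts from multicolored $k$-Clique and constructs a set $S\subseteq\mathbb{F}_q^d$ of $n$ vectors, with $q^d$ polynomial in $n$ for each $q$, in which $ax+by$ determines $\{x,y\}$ for all nonzero $a,b$ and distinct $x,y\in S$. This gives a gap of $q^k$ against $kq^{k-1}$. Sidon sets of higher order improve the latter bound to $q^{k-1}$.

We take from~\cite{CFLL25} the records, the tests on weights that differ in at most two positions, and the counting argument for (P1). We dispense with the set $S$, the algorithm that builds it, the bound on its dimension, the finite field and the coloring. The two sums that replace them are a standard checksum for recovering two erased symbols, familiar from Reed--Solomon codes~\cite{RS60} and Fletcher's checksum~\cite{Fle82}. What is new here is their use in this reduction. The Appendix, which is not needed for Theorem~\ref{thm:main}, obtains the sharper bound $q^{k-1}$ without Sidon sets as well.

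\section{Preliminaries}

Graphs are finite, nonempty and simple, so adjacent vertices are distinct. Let $[n]=\{1,\ldots,n\}$. For $r,s\in[q]^k$, put
\[
D(r,s)=\{i\in[k] : r_i\ne s_i\}.
\]
For $q\ge2$, a \emph{line in direction $i$} is a set of $q$ points of $[q]^k$ that agree in all positions except $i$. There are $q^{k-1}$ lines in each direction, and $kq^{k-1}$ in total.

An \emph{FPT-algorithm} runs on input $(G,k)$ in time $f(k)\cdot|G|^{O(1)}$ for a computable function $f$. A \emph{$c$-FPT-approximation algorithm} for $k$-Clique finds a clique of size at least $\omega(G)/c$ in time $f(\omega(G))\cdot|G|^{O(1)}$, again with $f$ computable.

\section{Gap-reduction from $k$-Clique to itself}\label{sec:red}

Let $(G,k)$ be an instance with $V(G)=[n]$, and let $q\ge2$ be an integer. For $i\in[k]$, put $b_i=(1,i)\in\mathbb{Z}^2$. Any two of $b_1,\ldots,b_k$ are linearly independent.

\begin{lemma}\label{lem:star}
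If $R\subseteq[q]^k$ and $|R|>kq^{k-1}$, then there are $r,r^1,\ldots,r^k\in R$ with $D(r^i,r)=\{i\}$ for every $i\in[k]$.
\end{lemma}
\begin{proof}
For each line that contains exactly one point of $R$, mark that point. There are only $kq^{k-1}$ lines, so some $r\in R$ is unmarked. The line through $r$ in direction $i$ then contains another point $r^i\in R$.
\end{proof}

\noindent\textit{Construction of the gap instance.}
The graph $G'$ has vertex set $[q]^k\times[k^2qn]^2$. Two distinct vertices $(r,y)$ and $(s,z)$ are adjacent exactly when $|D(r,s)|\ge3$, or
\begin{equation}\label{eq:edge}
y-z=\sum_{i\in D(r,s)}(r_i-s_i)\,u_i\,b_i
\quad\text{for some pairwise adjacent vertices $(u_i)_{i\in D(r,s)}$ of $G$.}
\end{equation}
The rule is symmetric in the two vertices. For $r=s$ it reads $y=z$, so the vertices of a clique have distinct first components. In particular, $\omega(G')\le q^k$.

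\begin{lemma}\label{lem:comp}
If $\omega(G)\ge k$, then $\omega(G')=q^k$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_k$ form a clique of $G$. For each $r\in[q]^k$, take the vertex $\bigl(r,\sum_{i\in[k]}r_iv_ib_i\bigr)$; both entries of the sum lie in $[k^2qn]$. Any two of these vertices satisfy~\eqref{eq:edge} with $u_i=v_i$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\omega(G)<k$, then $\omega(G')\le kq^{k-1}$.
\end{lemma}
\begin{proof}
Suppose that $G'$ has a larger clique. By Lemma~\ref{lem:star}, it contains vertices $(r,y)$ and $(r^1,y^1),\ldots,(r^k,y^k)$ with $D(r^i,r)=\{i\}$. Put $a_i=r^i_i-r_i\ne0$. Since $(r^i,y^i)$ is adjacent to $(r,y)$, there is a vertex $v_i$ of $G$ with
\[
y^i-y=a_iv_ib_i .
\]
Let $i\ne j$. The vertices $(r^i,y^i)$ and $(r^j,y^j)$ are adjacent and $D(r^i,r^j)=\{i,j\}$, so $G$ has an edge $\{u,w\}$ with
\[
a_i\,u\,b_i-a_j\,w\,b_j\;=\;y^i-y^j\;=\;a_i\,v_i\,b_i-a_j\,v_j\,b_j .
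\]
As $b_i$ and $b_j$ are linearly independent, $u=v_i$ and $w=v_j$. Thus $v_1,\ldots,v_k$ are pairwise adjacent, which contradicts $\omega(G)<k$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G'$ has $q^{k+2}k^4n^2$ vertices, and each adjacency is decided by trying at most $n^2$ choices in~\eqref{eq:edge}. So $G'$ can be built in $q^{O(k)}\cdot n^{O(1)}$ time. Take $q=\lceil c\rceil k+1$ and $k'=q^k\le 2^{O(k\log k)}$. By Lemmas~\ref{lem:comp} and~\ref{lem:sound},
\begin{itemize}
\item $\omega(G)\ge k$ implies $\omega(G')=k'$, and
\item $\omega(G)<k$ implies $\omega(G')\le (k/q)\,k'<k'/c$.
\end{itemize}
An FPT-algorithm that distinguishes these two outcomes therefore decides $k$-Clique in FPT-time. So does a $c$-FPT-approximation algorithm: on $G'$ it stops within $\max_{t\le k'}f(t)\cdot|G'|^{O(1)}$ steps, and its output has size at least $k'/c$ exactly when $\omega(G)\ge k$.
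\end{proof}

A larger choice of $q$ gives the $k^{o(1)}$ bound of~\cite{KK22,CFLL25}.

\begin{cor}
Let $h:\mathbb{N}\to\mathbb{N}$ be positive, computable, nondecreasing and unbounded. Unless $FPT=W[1]$, no FPT-algorithm distinguishes $\omega(G)\ge k$ from $\omega(G)<k/k^{1/h(k)}$.
\end{cor}
\begin{proof}
Use the least $q>k^2$ with $h(q^k)\ge2k$, which is computable from $k$. For $k'=q^k$ we have $(k')^{1/h(k')}\le\sqrt q<q/k$, and hence $kq^{k-1}<k'/(k')^{1/h(k')}$.
\end{proof}

\section{Conclusion}

To create a gap for $k$-Clique, it is enough to store two weighted sums of the vertex numbers and to count lines in a grid. The reduction is deterministic, reaches every constant ratio in one step, and is quadratic in $n$ in its number of vertices. Its gap is below $(k')^{1/k}$, so a polynomial ratio under $FPT\ne W[1]$ would need a further idea.

\appendix
\section{Appendix: the sharper gap}

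With eight sums in place of two, we recover the best parameters of~\cite{CFLL25}, for every integer $q\ge2$. Testing at a larger distance, so that the lines being counted become disjoint, is their idea.

\begin{theo}
From $(G,k)$ and $q\ge2$ one can build, in $q^{O(k)}\cdot|G|^{O(1)}$ time, a graph $G''$ with $\omega(G'')=q^k$ if $\omega(G)\ge k$, and $\omega(G'')\le q^{k-1}$ otherwise.
\end{theo}
\begin{proof}
For $i\in[k]$ and $a\in[q]$, let $b(i,a)=(1,t,\ldots,t^7)$ with $t=(i-1)q+a$. By Vandermonde's determinant, any set of at most eight of these vectors is linearly independent. The vertex set of $G''$ is $[q]^k\times[kn(kq)^7]^8$. Distinct vertices $(r,y)$ and $(s,z)$ are adjacent exactly when $|D(r,s)|\ge5$, or
\begin{equation}\label{eq:edge2}
y-z=\sum_{l\in D(r,s)}u_l\,\bigl(b(l,r_l)-b(l,s_l)\bigr)
\end{equation}
for some pairwise adjacent vertices $u_l$ of $G$. The running time and the bound $\omega(G'')\le q^k$ follow as in Section~\ref{sec:red}. A clique $v_1,\ldots,v_k$ of $G$ gives the clique $\{(r,\sum_l v_l\,b(l,r_l)):r\in[q]^k\}$.

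Now assume $\omega(G)<k$. Let $X$ be a clique of $G''$ and let $R$ be its set of first components, so that $|R|=|X|$.

\medskip
\noindent\textit{Claim.} Every $r\in R$ has an index $i(r)$ such that $i(r)\notin D(r,s)$ for all $s\in R$ with $|D(r,s)|\le2$.

\medskip
\noindent\textit{Proof of the Claim.}
Suppose this fails for $(r,y)\in X$. Then for each $i$ there is $(r^i,y^i)\in X$ such that $D_i=D(r^i,r)$ contains $i$ and has size at most two. Expand $y^i-y$ by~\eqref{eq:edge2}, call its coefficients $(u^i_l)_{l\in D_i}$, and put $v_i=u^i_i$.

Let $i\ne j$. Since $D(r^i,r^j)\subseteq D_i\cup D_j$, we can also expand $y^i-y^j$ by~\eqref{eq:edge2}, with coefficients $w_l$; the sum is empty if $r^i=r^j$. The identity $(y^i-y)-(y^j-y)=y^i-y^j$ involves at most eight vectors $b(l,a)$: at most four with $a=r_l$, and at most four others. Comparing the coefficients of $b(l,r_l)$ gives
\[
u^i_l=u^j_l\ \ (l\in D_i\cap D_j),\qquad
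w_l=u^i_l\ \ (l\in D_i\setminus D_j),\qquad
w_l=u^j_l\ \ (l\in D_j\setminus D_i).
\]
If $j\in D_i$, then $v_j=u^i_j$ is adjacent to $u^i_i=v_i$. The case $i\in D_j$ is symmetric. Otherwise $v_i=w_i$ and $v_j=w_j$, which are again adjacent. So $v_1,\ldots,v_k$ form a clique of $G$, a contradiction. This proves the Claim.

\medskip
For each $r\in R$, take the line through $r$ in direction $i(r)$. If the lines of $r$ and $s$ meet, then $D(r,s)\subseteq\{i(r),i(s)\}$, and the Claim forces $r=s$. The lines are therefore disjoint, and $q|R|\le q^k$.
\end{proof}

\end{document}
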